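\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}\newcommand{\blf}{\mathbf f}\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bA}{\mathbf A}\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}
\newcommand{\bxi}{\boldsymbol\xi}\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
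\newcommand{\divG}{\operatorname{div}_\Gamma}
\newcommand{\curlG}{\operatorname{curl}_\Gamma}
\newcommand{\gradG}{\nabla_\Gamma}
\newcommand{\pc}{\partial^\circ}

\title{Tangential Navier--Stokes equations on evolving surfaces\\ of bounded bending energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lateral flow of a viscous inextensible fluid on a closed surface whose motion is prescribed. This system is known to be well-posed when the surface and its velocity are of class $C^3$. We prove global existence, uniqueness and an energy identity for Lipschitz immersed surfaces whose second fundamental form stays bounded in $L^2$ and whose velocity is Lipschitz in space and square integrable in time. Nothing is assumed small, and the inhomogeneous divergence constraint of the physical model is included. Korn's inequality can fail on these surfaces. The proof uses a nonlinear transport of bounded solenoidal fields, built on a theorem of Bourgain and Brezis. Examples show that the curvature assumption is optimal: in particular, the bound on the bending energy cannot be weakened to an $L^q$ bound in time for any finite $q$.
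\end{abstract}

\section{Introduction}
The surface Navier--Stokes equations describe thin layers of viscous inextensible fluid, such as lipid membranes \cite{JOR}. On a fixed smooth surface their theory resembles the planar one \cite{PSW,SW}, and recent work treats fluid problems on fixed surfaces that merely have bounded curvature \cite{BNS,NS}. When the shape of an elastic membrane is an unknown, solutions are known to exist for a short time and for data of high Sobolev regularity \cite{WZZ,ALP}. Between these two settings lies the case of a prescribed normal motion. It leads to the \emph{tangential} surface Navier--Stokes equations (TSNSE).

The first well-posedness theorem for the TSNSE is due to Olshanskii, Reusken and Zhiliakov \cite{ORZ}. For a closed $C^3$ surface carried by a $C^3$ velocity field they obtain a unique global weak solution in the solenoidal case, and they outline the extension to the inhomogeneous constraint of the physical model. Elliott and Sales \cite{ES} and Abels, Garcke and Poiatti \cite{AGP} coupled the system to the Cahn--Hilliard equation and constructed weak and strong solutions, respectively, again for sufficiently smooth evolutions. The elastic energy of a membrane controls much less, namely the bending energy $\int_{\Gamma(t)}|\bH|^2$, where $\bH$ is the second fundamental form. We know of no earlier well-posedness result for the TSNSE that allows unbounded curvature.

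The main result of this paper, Theorem~\ref{thm:main}, is that bounded bending energy suffices. The surface may be any Lipschitz immersion moving with a velocity in $L^2(0,T;W^{1,\infty})$. Its bending energy has to stay bounded, but the curvature may be unbounded and may concentrate. The theorem covers both divergence constraints and uses no time derivative of the surface velocity. In the scale $\bH\in L^q_tL^p_x$, $p\le2$, the pair $(q,p)=(\infty,2)$ is the only admissible one for this class of velocities. The exponent $p=2$ is forced by rigid translations. The necessity of $q=\infty$ is less obvious and is proved in Theorem~\ref{thm:sharp}.

The analysis in \cite{ORZ} rests on a uniform Korn inequality and on a Piola map that identifies the velocity spaces at different times, in the framework of \cite{AES}. Neither is available here. Functions in $H^1\cap L^\infty$ are not multipliers of $H^1$ in two dimensions, and fields of finite viscous dissipation need not belong to $H^1$. We work in the larger space of fields with square integrable rate of strain and estimate them in Coulomb frames, following H\'elein \cite{Helein}. The Piola map is replaced by a nonlinear transport of \emph{bounded} fields, which alternates projection onto the moving tangent plane with a correction provided by the theorem of Bourgain and Brezis \cite{BB}. An $L^\infty$ truncation, a device familiar from non-Newtonian fluids \cite{FMS}, then yields the energy identity for every weak solution. The gradient lifting of the constraint is taken from \cite{ORZ}, and the final existence and uniqueness steps follow the classical scheme \cite{Temam,ORZ}.

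Two limitations should be noted. We do not know whether the Lipschitz condition on the velocity can be relaxed to $W^{1,r}$ with $2<r<\infty$. Also, the pressure is obtained only as a distribution in time, whereas in the smooth solenoidal case it is square integrable \cite{ORZ}.

Section~\ref{s:eq} states the assumptions and the equations. Section~\ref{s:prelim} contains the uniform inequalities, the transport and the energy identity. Well-posedness is proved in section~\ref{s:wp}, and section~\ref{s:ex} presents the examples.

\section{Surface Navier--Stokes equations}\label{s:eq}
Let $M$ be a smooth closed connected oriented surface with a fixed smooth metric and area element $dx$. All functions on the moving surface are pulled back to $M$. The spaces $L^p$, $W^{1,p}$, $H^1$ are those of $M$, taken componentwise. We write $\|\cdot\|_p$ for the $L^p$ norm, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2$.

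\subsection{Evolving surfaces of bounded bending energy}
The surface $\Gamma(t)$ is given by a Lipschitz map $X(t):M\to\R^3$, with oriented unit normal $\bn(t)$. Self-intersections are allowed. We assume that, for some $\Lambda\ge1$ and all $t\in[0,T]$:
\begin{itemize}
\item[(A1)] $\Lambda^{-1}|\eta|\le|dX(t)\eta|\le\Lambda|\eta|$ for all tangent vectors $\eta$, a.e.\ on $M$;
\item[(A2)] $X(t)=X(0)+\int_0^t\bw\,d\tau$, where $\ell(t):=\|\bw(t)\|_{W^{1,\infty}}$ belongs to $L^2(0,T)$;
\item[(A3)] $\bn(t)\in H^1$ and $\|d\bn(t)\|\le\Lambda$.
\end{itemize}

\begin{remark}
In \cite{ORZ} the surface is carried by the flow $\Phi_t$ of a velocity field on $\R^3$, so that $X(t)=\Phi_t\circ X(0)$. Let $X(0)$ satisfy (A1) and (A3). If the field belongs to $L^2(0,T;W^{1,\infty}(\R^3))$, then (A1) and (A2) hold. If it belongs to $L^2(0,T;W^{2,\infty}(\R^3))$, then (A3) holds as well, because $\bn(t)$ is the normalization of $(\nabla\Phi_t)^{-T}\bn(0)$.
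\end{remark}

Let $J\,dx$ be the area element of $\Gamma(t)$, and let $(\cdot,\cdot)_{0,t}$ and $\|\cdot\|_{0,t}$ refer to it. Put $\bP=\mathbf I-\bn\bn^T$, $\bw_T=\bP\bw$ and $w_N=\bw\cdot\bn$. For $\bu\in W^{1,1}$ the $3\times3$ matrix $D_\Gamma\bu$ is defined by $(D_\Gamma\bu)\,dX=d\bu$ and $(D_\Gamma\bu)\bn=0$. Further,
\[
\gradG\bu=\bP D_\Gamma\bu,\quad E(\bu)=\tfrac12(\gradG\bu+\gradG\bu^T),\quad \divG\bu=\operatorname{tr}E(\bu),\quad \bH=D_\Gamma\bn,\quad\kappa=\operatorname{tr}\bH .
\]
We write $E_t$ when the time has to be indicated. The matrix $\bH$ is symmetric, since $d(\bn\cdot dX)=0$. The quantities $J$, $\bn$, $\bP$ and the coefficients of $D_\Gamma$ are smooth functions of $dX$. Hence their time derivatives are bounded by $C\ell(t)$.

To a tangential field $\bu$ we associate the flux form $\Omega_t(\bu)=(\bn\times\bu)\cdot dX$. If $\bu\in W^{1,1}\subset L^2$, then $\bn\times\bu\in W^{1,1}$, and
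\begin{equation}\label{forms}
d\Omega_t(\bu)=\divG\bu\;J\,dx,\qquad d(\bu\cdot dX)=\curlG\bu\;J\,dx .
\end{equation}
In particular $(\divG\bu,1)_{0,t}=0$. This justifies the integrations by parts below.

\subsection{Tangential surface Navier--Stokes equations}
The tangential velocity $\bu_T$ and the pressure $\pi$ satisfy \cite{JOR,ORZ}
\begin{equation}\label{TSNSE}
\left\{\begin{aligned}
\bP\pc\bu_T+(\gradG\bu_T)\bu_T+w_N\bH\bu_T-2\mu\bP\divG E(\bu_T)+\gradG\pi&=\blf,\\
\divG\bu_T&=g,
\end{aligned}\right.
\end{equation}
where $\mu>0$ and $\pc\bxi=\partial_t\bxi-(D_\Gamma\bxi)\bw_T$ is the normal time derivative. We consider two cases:
\begin{itemize}
\item[(a)] $g=0$, which is the case of the theorem in \cite{ORZ};
\item[(b)] $g=-w_N\kappa$, which expresses inextensibility. Here the area of $\Gamma(t)$ is assumed constant. This is the necessary compatibility condition $(g,1)_{0,t}=0$.
\end{itemize}
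The force has the form $\blf=\blf_0+\bP\divG\bG$ with $\blf_0\in L^1(0,T;L^2)$ and $\bG\in L^2(0,T;L^2)$. It acts on tangential fields by
\[
\langle\blf,\bxi\rangle=(\blf_0,\bxi)_{0,t}-(\bG,E(\bxi))_{0,t}.
\]
The physical model is case (b) with
\begin{equation}\label{phys}
\blf_0=\bb_T+w_N\gradG w_N,\qquad \bG=2\mu w_N\bH ,
\end{equation}
where $\bb_T$ is the tangential area force. By (A2) and (A3) these data are admissible whenever $\bb_T\in L^1(0,T;L^2)$.

\section{Preliminaries}\label{s:prelim}
Constants $C,c>0$ may depend on $X$, $\mu$ and $T$, but not on $t$. We use three known results, in which $\mathbb D$ is a planar disc.
\begin{itemize}
\item[(R1)] If $X(t)$ satisfies (A1) and (A3), then every point of $M$ has a neighborhood with an oriented bi-Lipschitz parametrization $\Psi$ by $\mathbb D$ such that $Y=X(t)\circ\Psi$ is conformal and belongs to $H^2(\mathbb D)\cap W^{1,\infty}(\mathbb D)$. This goes back to \cite{Toro,MS,Helein}; for this form see \cite[Section~I]{Riviere}. We call $\Psi$ a conformal chart.
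\item[(R2)] Let $A$ be a symmetric, measurable, bounded and uniformly elliptic matrix, and let $p,q\in H^1(\mathbb D)$. The solution $\lambda\in H^1_0(\mathbb D)$ of $\operatorname{div}(A\nabla\lambda)=\det(\nabla p,\nabla q)$ satisfies $\|\lambda\|_\infty+\|\nabla\lambda\|\le C\|\nabla p\|\|\nabla q\|$, where $C$ depends only on the ellipticity bounds \cite{CL}.
\item[(R3)] For $q\in L^2(\mathbb D)$ with zero mean there is $Z\in H^1_0(\mathbb D)^2$ with $\operatorname{div}Z=q$ and $\|Z\|_{H^1}+\|Z\|_\infty\le C\|q\|$ \cite{BB}.
\end{itemize}
The following spaces of tangential fields will be used:
\begin{align*}
B(t)&=\{\bu\in H^1\cap L^\infty:\ \bu\cdot\bn=0\},&\|\bu\|_B&=\|\bu\|_{H^1}+\|\bu\|_\infty,\\
U(t)&=\{\bu\in W^{1,1}:\ \bu\cdot\bn=0,\ E(\bu)\in L^2\},&\|\bu\|_{E,t}^2&=\|\bu\|_{0,t}^2+\|E(\bu)\|_{0,t}^2,\\
V_0(t)&=\{\bu\in L^2:\ \bu\cdot\bn=0,\ d\Omega_t(\bu)=0\},&V_1(t)&=U(t)\cap V_0(t).
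\end{align*}
Thus $V_0(t)$ consists of the tangential fields orthogonal to all surface gradients. We put $\delta(s,t)=|\int_s^t\ell\,d\tau|$.

\subsection{Some uniform inequalities}
The first lemma compares different times. The curvature need not depend continuously on $t$ in $L^2$, but it enters only multiplied by a small factor.

\begin{lemma}\label{l:proj}
Let $\by\in B(s)$, $\by'=\bP(t)\by$ and $\delta=\delta(s,t)$. Then $\|\by'\|_B\le C\|\by\|_B$ and
\begin{gather*}
|\by'-\by|+|\Omega_t(\by')-\Omega_s(\by)|\le C\delta|\by|\quad\text{a.e.},\\
\|E_t(\by')-E_s(\by)\|+\|d\Omega_t(\by')-d\Omega_s(\by)\|\le C\delta\|\by\|_B .
\end{gather*}
\end{lemma}
\begin{proof}
The bound for $\|\by'\|_B$ follows from (A3). We have $|\by\cdot\bn(t)|=|\by\cdot(\bn(t)-\bn(s))|\le C\delta|\by|$, which gives the pointwise estimate. Moreover,
\[
E_t(\by')=E_t(\by)-(\by\cdot\bn(t))\bH(t),\qquad |E_t(\by)-E_s(\by)|\le C\delta|d\by|.
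\]
Now use (A3) and \eqref{forms}.
\end{proof}

\begin{lemma}\label{l:frame}
For each $t$, the surface $M$ is covered by coordinate discs $O'\Subset O$, taken from a fixed finite collection, with the following properties. On $O$ there are an oriented orthonormal tangent frame $\be_1,\be_2$ and a function $\lambda$ with $\|\be_i\|_{H^1}+\|\lambda\|_{H^1}+\|\lambda\|_\infty\le C$. Put $\partial_\pm=\partial_{\be_1}\pm i\partial_{\be_2}$. For tangential $\bu\in W^{1,1}$, the function $\zeta=\bu\cdot\be_1+i\,\bu\cdot\be_2$ satisfies
\begin{equation}\label{CR}
e^{\lambda}\partial_+(e^{-\lambda}\zeta)=E_{11}-E_{22}+2iE_{12},\qquad
e^{-\lambda}\partial_-(e^{\lambda}\zeta)=\divG\bu+i\curlG\bu ,
\end{equation}
where $E_{jk}=\be_j\cdot E(\bu)\be_k$. For $f\in W^{1,1}(O;\mathbb C)$,
\begin{equation}\label{CRest}
\begin{aligned}
\|f\|_{H^1(O')}&\le C\big(\|\partial_\pm f\|_{L^2(O)}+\|f\|_{L^2(O)}\big),\\
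\|f\|_{L^\infty(O')}&\le C\big(\|\partial_\pm f\|_{L^\infty(O)}+\|f\|_{L^2(O)}\big).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
By compactness of $[0,T]$ it suffices to consider $t$ near a fixed $t_0$. Choose each $O$ inside a conformal chart of $X(t_0)$, and let $\be=\partial_1Y/|\partial_1Y|\in H^1(O)$. For $t$ near $t_0$, the frame
\[
\be_1=\bP(t)\be/|\bP(t)\be|,\qquad \be_2=\bn(t)\times\be_1
\]
is bounded in $H^1(O)$. Its connection form $\alpha=\be_2\cdot d\be_1$ satisfies $d\alpha=d\be_2\wedge d\be_1$, which is a sum of three Jacobians. Let $*$ be the Hodge star of $\Gamma(t)$, and solve $d{*}d\lambda=d\alpha$ in $H^1_0(O)$. By (R2), $\lambda$ is bounded in $H^1\cap L^\infty$. The closed form $\alpha-*d\lambda$ equals $d\vartheta$, with $\vartheta$ bounded in $H^1(O)$. After rotating the frame by the angle $-\vartheta$ we have $\alpha=*d\lambda$.

The covariant derivative of $\bu$ is represented by $d\zeta+i\alpha\zeta$, and
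\[
i\big(\alpha(\be_1)\pm i\alpha(\be_2)\big)=\mp\partial_\pm\lambda .
\]
This gives \eqref{CR}.

In a conformal chart of $X(t)$ itself, $\partial_\pm$ is the Cauchy--Riemann operator or its conjugate, up to a factor with modulus bounded above and below. Hence $\partial_\pm f\in L^2$ implies $f\in H^1_{\rm loc}$. For compactly supported $f\in H^1$ we have $\|\partial_\pm f\|_{0,t}=\|\gradG f\|_{0,t}$, because the two squared integrands differ by a multiple of the Jacobian of $f$. A cutoff gives the first estimate in \eqref{CRest}.

Finally, if $f=p+iq$, then $|dq\mp*dp|\le C|\partial_\pm f|$. So $p$ and $q$ solve uniformly elliptic equations in divergence form, whose right-hand sides are divergences of fields bounded by $C|\partial_\pm f|$. The second estimate follows from \cite[Theorem~8.17]{GT}.
\end{proof}

The next lemma is our substitute for Korn's inequality.

\begin{lemma}\label{l:korn}
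For $\bu\in U(t)$ there are functions $\varrho\in H^1$ and $\gamma_1,\gamma_2\in L^2$ with
\begin{equation}\label{pointwise}
c|\bu|\le\varrho\le C|\bu|,\quad |d\bu|\le\gamma_1+\gamma_2|\bu|,\quad \|\varrho\|_{H^1}+\|\gamma_1\|\le C\|\bu\|_{E,t},\quad\|\gamma_2\|\le C .
\end{equation}
Consequently $U(t)$ and $V_1(t)$ are Hilbert spaces, and for every $p<\infty$,
\begin{gather}
\|\bu\|_p\le C_p\|\bu\|_{E,t},\qquad \|d\bu\|_{4/3}\le C\|\bu\|_{E,t},\qquad \|\bu\|_4^2\le C\|\bu\|\,\|\bu\|_{E,t},\label{lady}\\
\|\bu\|_B\le C\big(\|E(\bu)\|+\|\bu\|_\infty\big).\label{kornB}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{CR} and \eqref{CRest}, on each disc $f=e^{-\lambda}\zeta$ satisfies $\|f\|_{H^1(O')}\le C\|\bu\|_{E,t}$. Patch the functions $|f|=e^{-\lambda}|\bu|$ with a partition of unity to obtain $\varrho$. Differentiating $\bu=e^\lambda(\operatorname{Re}f\,\be_1+\operatorname{Im}f\,\be_2)$ gives
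\[
|d\bu|\le C|df|+C(|d\lambda|+|d\be_1|+|d\be_2|)|\bu| .
\]
This proves \eqref{pointwise}. The other statements follow from H\"older's inequality and from the scalar Sobolev and Ladyzhenskaya inequalities applied to $\varrho$.
\end{proof}

Let $\phi(t)\in H^1$ solve $\Delta_\Gamma\phi=g$ weakly, and define
\begin{equation}\label{lift}
\bz=\gradG\phi,\qquad\ba=\bz-\bw_T .
\end{equation}
In case (a) we have $\bz=0$. In case (b) the datum $g$ is only in $L^2$, but its structure makes $\bz$ bounded.

\begin{lemma}\label{l:lift}
For a.e.\ $t$ we have $\bz,\ba\in B(t)$ and $\|\bz\|_B+\|\ba\|_B\le C\ell(t)$.
\end{lemma}
\begin{proof}
By (A3), $\|\bw_T\|_B\le C\ell$. So it suffices to estimate $\ba$ in case (b). Clearly $\|\ba\|\le C\ell$. In the weak sense,
\[
\divG\ba=-w_N\kappa-\divG\bw_T=-\divG\bw,\qquad d(\ba\cdot dX)=-d\bw\wedge dX .
\]
Both right-hand sides are bounded by $C\ell$. In a conformal chart of $X(t)$, the planar field $(\ba\cdot\partial_1Y,\ba\cdot\partial_2Y)$ therefore has bounded divergence and curl, and lies in $W^{1,4}_{\rm loc}$. Hence $\ba\in B(t)$. The second identity in \eqref{CR}, together with \eqref{CRest}, now bounds $e^\lambda\zeta$ in $H^1(O')\cap L^\infty(O')$ by $C\ell$.
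\end{proof}

\subsection{Bounded solutions of the divergence equation}
We need (R3) on $\Gamma(t)$, uniformly in $t$ and with separate control of the $L^2$ norm.

\begin{lemma}\label{l:BB}
Let $\omega\in L^2$ be a one-form with $d\omega\in L^2$. For every $t$ there is $\by\in B(t)$ with
\[
d\Omega_t(\by)=d\omega,\qquad \|\by\|_B\le C(\|d\omega\|+\|\omega\|),\qquad\|\by\|\le C\|\omega\| .
\]
\end{lemma}
\begin{proof}
For $N\ge1$ put $|\omega|_N=\|d\omega\|+N\|\omega\|$. We find a solution with
\begin{equation}\label{BBN}
\|\by\|_B+N\|\by\|\le C|\omega|_N,
\end{equation}
where $C$ is independent of $N$. The choice $N=1+\|d\omega\|/\|\omega\|$ then proves the lemma.

First fix $t=t_0$. By a partition of unity we may assume that, in a conformal chart on the unit disc, $\omega=Z^0_1dx_2-Z^0_2dx_1$ with $Z^0$ supported in $|x|<\frac12$. Let $Z^1$ be given by (R3) on $|x|<\frac12$ for $q=\operatorname{div}Z^0$, and extend it by zero. With a standard mollifier $\eta$ of radius $1/(4N)$, set
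\[
Z=Z^1+\eta*(Z^0-Z^1).
\]
Then $Z$ has compact support in the chart, $\operatorname{div}Z=q$, and
\[
\|Z\|_{H^1}+\|Z\|_\infty\le C(\|q\|+N\|Z^0\|),\qquad \|Z\|\le CN^{-1}\|q\|+\|Z^0\| .
\]
The field $\by=|\partial_1Y|^{-2}(Z_1\partial_1Y+Z_2\partial_2Y)$ has flux form $Z_1dx_2-Z_2dx_1$. It satisfies \eqref{BBN} because $H^1\cap L^\infty$ is an algebra.

Now let $t$ be near $t_0$, and put $\omega_0=\omega$. Let $\by_k$ solve the problem at time $t_0$ for $\omega_k$, and define
\[
\omega_{k+1}=\Omega_{t_0}(\by_k)-\Omega_t(\bP(t)\by_k).
\]
Lemma~\ref{l:proj} gives $|\omega_{k+1}|_N\le C\delta(t_0,t)|\omega_k|_N\le\frac12|\omega_k|_N$ on a neighborhood of $t_0$ that does not depend on $N$. On this neighborhood $\by=\bP(t)\sum_k\by_k$ is a solution satisfying \eqref{BBN}. Finitely many such neighborhoods cover $[0,T]$.
\end{proof}

\begin{lemma}\label{l:trunc}
The space $V_1(t)\cap B(t)$ is dense in $V_0(t)$. Moreover, let $\bv\in V_1(t)$, $m=\|\bv\|_{E,t}$ and $k\ge2$. There is $\bv^k\in V_1(t)\cap B(t)$ with
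\begin{gather*}
\|\bv^k\|_B\le Ckm,\qquad\|\bv^k-\bv\|\le C\min\{\|\bv\|,k^{-8}m\},\\
\|E(\bv^k-\bv)\|\le\big\|E(\bv)\mathbf 1_{\{|\bv|>c\sqrt k\,m\}}\big\|+Cm/\log k .
\end{gather*}
\end{lemma}
\begin{proof}
Given $\bv\in V_0(t)$, approximate it in $L^2$ by $\bu\in B(t)$, for instance by the projection of a smooth field. Apply Lemma~\ref{l:BB} to $\omega=\Omega_t(\bu-\bv)$. Then $\bu-\by$ is solenoidal and $\|\by\|\le C\|\bu-\bv\|$. This proves density.

For the second claim let $m>0$, and take $\varrho$ from Lemma~\ref{l:korn}. Put $\theta=1$ where $\varrho\le\sqrt k\,m$, $\theta=0$ where $\varrho\ge km$, and $\theta=2\log(km/\varrho)/\log k$ in between. Then
\[
|\theta\bv|\le Ckm,\qquad |d\theta||\bv|\le C|d\varrho|/\log k,
\]
and so $\|E(\theta\bv)-\theta E(\bv)\|\le Cm/\log k$. In particular $\|\divG(\theta\bv)\|\le Cm/\log k$, and $\|\theta\bv\|_B\le Ckm$ by \eqref{kornB}. Since $\theta=1$ outside $\{|\bv|>c\sqrt k\,m\}$, the bound $\|\bv\|_{34}\le Cm$ gives $\|(1-\theta)\bv\|\le Ck^{-8}m$. Take $\bv^k=\theta\bv-\by$, where $\by$ is given by Lemma~\ref{l:BB} for $\omega=\Omega_t((\theta-1)\bv)$.
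\end{proof}

\subsection{Transport of tangential fields}
Let $\widehat\cD$ be the space of all $\bxi\in H^1(0,T;L^2)$ such that $\bxi(t)\in B(t)$ for all $t$ and $\sup_t\|\bxi(t)\|_B<\infty$. Let $\cD$ be its subspace of solenoidal fields. These are our test functions. The next lemma shows that there are enough of them.

\begin{lemma}\label{l:transport}
For $s\in[0,T]$ and $\by\in B(s)$ there is $\bxi\in\widehat\cD$ with $\bxi(s)=\by$ and
\begin{gather*}
d\Omega_t(\bxi(t))=d\Omega_s(\by),\qquad \|\bxi(t)\|_B\le C\|\by\|_B,\qquad \|\partial_t\bxi(t)\|\le C\ell(t)\|\by\|,\\
\|E_t(\bxi(t))-E_s(\by)\|\le C\delta(s,t)\|\by\|_B .
\end{gather*}
In particular, $\bxi\in\cD$ if $\by$ is solenoidal.
\end{lemma}
\begin{proof}
We construct $\bxi$ for $t\ge s$; the case $t\le s$ is identical. Take a partition $s=t_0<t_1<\dots$ of $[s,T]$, and put $\delta_j=\delta(t_j,t_{j+1})$ and $\bxi_0=\by$. Define
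\[
\bxi_{j+1}=\bP(t_{j+1})\bxi_j-\by_j ,
\]
where $\by_j\in B(t_{j+1})$ is given by Lemma~\ref{l:BB} for $\omega=\Omega_{t_{j+1}}(\bP(t_{j+1})\bxi_j)-\Omega_{t_j}(\bxi_j)$. Then $d\Omega_{t_j}(\bxi_j)$ does not depend on $j$. By Lemma~\ref{l:proj}, $\|\by_j\|_B\le C\delta_j\|\bxi_j\|_B$ and $\|\by_j\|\le C\delta_j\|\bxi_j\|$. Hence
\begin{gather*}
\|\bxi_{j+1}-\bxi_j\|\le C\delta_j\|\bxi_j\|,\\
\|\bxi_{j+1}-\bxi_j\|_\infty+\|E_{t_{j+1}}(\bxi_{j+1})-E_{t_j}(\bxi_j)\|\le C\delta_j\|\bxi_j\|_B .
\end{gather*}
By \eqref{kornB} the last right-hand side is at most $C\delta_j(\|\bxi_j\|_\infty+\|E_{t_j}(\bxi_j)\|)$. The discrete Gronwall lemma gives $\|\bxi_j\|\le C\|\by\|$ and $\|\bxi_j\|_B\le C\|\by\|_B$.

Let the mesh size tend to zero. By the Arzel\`a--Ascoli argument, a subsequence of the piecewise constant interpolants converges for every $t$, strongly in $L^2$ and weakly in $H^1$. The coefficients of $\bP$, $\Omega_t$ and $E_t$ are continuous in $t$ with values in $L^\infty$. So the constraints and the bounds pass to the limit, and $\|\bxi(t)-\bxi(t')\|\le C\delta(t,t')\|\by\|$.
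\end{proof}

\subsection{Solution space}
The Piola pullback of a tangential field $\bxi$ is the vector field $\hat\bxi=J\,(dX)^{-1}\bxi$ on $M$. Here it serves only as an isomorphism of $L^2$ spaces. The field $\bxi$ lies in $V_0(t)$ if and only if $\hat\bxi$ is divergence free on $M$. As in \cite{ORZ}, we define a derivative $\partial^*\bxi$ as the tangential field with pullback $\partial_t\hat\bxi$. Explicitly,
\begin{equation}\label{pstar}
\partial^*\bxi=\partial_t\bxi-(D_\Gamma\bw)\bxi+(\divG\bw)\bxi .
\end{equation}
For $\bxi\in\cD$ we have $\partial^*\bxi\in L^2(0,T;L^2)$ and $\partial^*\bxi(t)\in V_0(t)$ for a.e.\ $t$. With the symmetric tensors $\bA=J^{-1}dX^TdX$ and $\bQ=2E(\bw)-(\divG\bw)\bP$,
\begin{equation}\label{AQ}
(\bxi,\bpsi)_{0,t}=(\bA\hat\bxi,\hat\bpsi),\qquad(\partial_t\bA\,\hat\bxi,\hat\bpsi)=(\bQ\bxi,\bpsi)_{0,t}.
\end{equation}

The solution space $\bW$ consists of all $\bv\in L^2(0,T;W^{1,4/3})$ that are weakly continuous from $[0,T]$ to $L^2$ and satisfy
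\[
\bv(t)\in V_1(t)\ \text{ for a.e.\ }t,\qquad\int_0^T\|\bv\|_{E,t}^2\,dt<\infty .
\]
Such a field is bounded in $L^2$, and $\bv(t)\in V_0(t)$ for every $t$. The following lemma is the key to uniqueness.

\begin{lemma}\label{l:energy}
Let $\bv\in\bW$. Let $F(t)\in V_1(t)'$ be such that $\langle F,\bpsi\rangle$ is measurable in $t$ for $\bpsi\in\bW$, and
\begin{equation}\label{Fbound}
|\langle F(t),\bpsi\rangle|\le\beta_1(t)\|\bpsi\|+\beta_2(t)\|E(\bpsi)\|,\qquad\beta_1\in L^1(0,T),\ \beta_2\in L^2(0,T).
\end{equation}
Assume that for all $s<t$ and $\bxi\in\cD$,
\begin{equation}\label{W}
(\bv,\bxi)_{0,t}-(\bv,\bxi)_{0,s}=\int_s^t\big[(\bv,\partial^*\bxi)_{0,\tau}+\langle F,\bxi\rangle\big]\,d\tau .
\end{equation}
Then $\bv\in C([0,T];L^2)$, the function $\|\bv\|_{0,t}^2$ is absolutely continuous, and
\begin{equation}\label{LM}
\tfrac12\tfrac d{dt}\|\bv\|_{0,t}^2+\tfrac12(\bQ\bv,\bv)_{0,t}=\langle F,\bv\rangle\qquad\text{for a.e.\ }t .
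\end{equation}
\end{lemma}
\begin{proof}
Put $K=\sup_t\|\bv(t)\|$, $m(t)=\|\bv(t)\|_{E,t}$ and $\bp=\bA\hat\bv$. For small $h>0$ let $k=h^{-1/4}$ and $t=s+h$, where $m(s)$ and $m(t)$ are finite. For $r\in\{s,t\}$, let $\bxi_r\in\cD$ be the transport, starting at time $r$, of the truncation $\bv(r)^k$. Since $\delta(s,t)\le Ch^{1/2}$, Lemmas~\ref{l:trunc} and~\ref{l:transport} give, for $\tau\in[s,t]$,
\begin{gather*}
\|\bxi_r(r)-\bv(r)\|\le Ch^2m(r),\qquad\|\partial_\tau\hat\bxi_r\|\le CK\ell(\tau),\\
\|\bxi_r(\tau)-\bv(r)\|\le\varepsilon_1(r),\qquad\|E_\tau(\bxi_r(\tau))-E_r(\bv(r))\|\le\varepsilon_2(r),
\end{gather*}
where
\begin{align*}
\varepsilon_1&=C\min\{K,h^2m\}+CKh^{1/2},\\
\varepsilon_2&=\big\|E(\bv)\mathbf 1_{\{|\bv|>c\sqrt k\,m\}}\big\|+Cm/\log k+Ch^{1/4}m .
\end{align*}
These functions of time are measurable. As $h\to0$ they tend to zero in $L^2(0,T)$ by dominated convergence, and $\varepsilon_1$ stays bounded.

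Let $r'$ be the endpoint of $[s,t]$ other than $r$. Equation \eqref{W} for $\bxi_r$ can be written as
\begin{equation}\label{twopoint}
\big(\bp(t)-\bp(s),\hat\bxi_r(r)\big)+\int_s^t\big(\bp(r')-\bp(\tau),\partial_\tau\hat\bxi_r\big)\,d\tau=\int_s^t\langle F,\bxi_r\rangle\,d\tau .
\end{equation}
By the symmetry of $\bA$,
\begin{equation}\label{polar}
\big(\bp(t)-\bp(s),\hat\bv(t)+\hat\bv(s)\big)=\|\bv\|_{0,t}^2-\|\bv\|_{0,s}^2+\int_s^t\big(\partial_\tau\bA\,\hat\bv(t),\hat\bv(s)\big)\,d\tau .
\end{equation}
Define
\[
e(t)=\|\bv\|_{0,t}^2+\int_0^t\big[(\bQ\bv,\bv)_{0,\tau}-2\langle F,\bv\rangle\big]\,d\tau .
\]
Add the two equations \eqref{twopoint} and compare with \eqref{polar}. Use \eqref{AQ}, and apply \eqref{Fbound} to $\bxi_r(\tau)-\bv(\tau)\in V_1(\tau)$. This gives
\begin{align*}
|e(s+h)-e(s)|\le C\sum_{r\in\{s,t\}}\Big\{&Kh^2m(r)+\int_s^tK\ell(\tau)\big(\|\bp(r)-\bp(\tau)\|+\|\hat\bv(r)-\hat\bv(\tau)\|\big)\,d\tau\\
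&+\int_s^t\beta_1(\tau)\big(\varepsilon_1(r)+\|\bv(r)-\bv(\tau)\|\big)\,d\tau\\
&+\int_s^t\beta_2(\tau)\big(\varepsilon_2(r)+\|E_r(\bv(r))-E_\tau(\bv(\tau))\|\big)\,d\tau\Big\}.
\end{align*}
The fields $\bxi_r$ no longer appear, so no measurable selection is needed.

Divide by $h$ and integrate over $s\in(0,T-h)$. The first term is $O(h)$. The terms with $\ell$ and $\beta_2$ tend to zero by the Cauchy--Schwarz inequality and the continuity of time translations in $L^2(0,T;L^2)$. In the term with $\beta_1$, interchange the integrals. The factor multiplying $\beta_1(\tau)$ is then bounded and tends to zero in measure, so this term tends to zero too. Thus the difference quotients of $e$ tend to zero in $L^1$, and $e$ equals a constant a.e.

It remains to remove the exceptional null set. Fix $t_0<T$. For $t\in[t_0-1,t_0]$, replace $X(t)$ by $X(t_0)$ and $\bv(t)$ by $\exp(-(t_0-t)L)\bv(t_0)$. Here $L$ is the self-adjoint operator in $V_0(t_0)$ associated with the inner product of $V_1(t_0)$. The glued field satisfies the hypotheses on $[t_0-1,T]$, with $F=L\bv$ for $t<t_0$. (Test fields on $[t_0,T]$ extend to the original evolution by Lemma~\ref{l:transport}.) The corresponding function $e$ is constant a.e., and it is continuous on $[t_0-1,t_0]$. Hence $e(t_0)$ equals the a.e.\ value of $e$ on $[t_0,T]$. For $t_0=T$, freeze the surface for $t\ge T$ instead.

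So $e$ is constant, which is \eqref{LM}. Continuity of the norm and weak continuity give strong continuity.
\end{proof}

\section{Well-posed weak formulation}\label{s:wp}
Let $\bu_0\in V_0(0)$, and let $\bz$ be given by \eqref{lift}. A \emph{weak solution} of \eqref{TSNSE} is a field $\bu_T=\bz+\bv$ with $\bv\in\bW$ and $\bv(0)=\bu_0$, such that
\begin{multline}\label{weak}
\int_0^T\Big[-(\bu_T,\pc\bxi+w_N\kappa\bxi)_{0,t}+\big((\gradG\bu_T)\bu_T+w_N\bH\bu_T,\bxi\big)_{0,t}\\
+2\mu(E(\bu_T),E(\bxi))_{0,t}\Big]\,dt=\int_0^T\langle\blf,\bxi\rangle\,dt
\end{multline}
for all $\bxi\in\cD$ vanishing at $t=0$ and $t=T$. This is the formulation of \cite{ORZ} with the time derivative moved to the test function. The initial condition prescribes the solenoidal part of $\bu_T$; the gradient part is fixed by the constraint. By Lemmas~\ref{l:korn} and~\ref{l:lift} all terms are integrable, even for $\bxi\in\widehat\cD$.

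We first eliminate $\bz$. For $\bu\in U(t)$ put $\mathbf R(\bu)=\gradG\bu-\gradG\bu^T$. Use \eqref{pstar} and $\gradG\bw=\gradG\bw_T+w_N\bH$, and integrate the divergences of $(\bu\cdot\bxi)\bw_T$ and $(\bu\cdot\bw_T)\bxi$. For $\bxi\in\cD$ this yields
\[
-(\bu,\pc\bxi+w_N\kappa\bxi)_{0,t}+(w_N\bH\bu,\bxi)_{0,t}=-(\bu,\partial^*\bxi)_{0,t}-(\mathbf R(\bu)\bw_T,\bxi)_{0,t}.
\]
Since $\bxi$ is solenoidal, $((\gradG\bu)\bu,\bxi)_{0,t}=(\mathbf R(\bu)\bu,\bxi)_{0,t}$. For $\bu=\bv\in V_1(t)$ this equals $-(\bv\otimes\bv,E(\bxi))_{0,t}$. Finally, $\bz$ is a gradient, so $\mathbf R(\bz)=0$ and $(\bz,\partial^*\bxi)_{0,t}=0$. This is why no time derivative of $\bw$ is needed.

By weak continuity, \eqref{weak} is therefore equivalent to \eqref{W} with $F=F(\bv)$, where
\begin{equation}\label{Fv}
\langle F(\bv),\bpsi\rangle=\big(\bv\otimes\bv-2\mu E(\bv+\bz),E(\bpsi)\big)_{0,t}-(\mathbf R(\bv)\ba,\bpsi)_{0,t}+\langle\blf,\bpsi\rangle .
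\end{equation}
From \eqref{pointwise} and Lemma~\ref{l:lift},
\begin{equation}\label{drift}
|(\mathbf R(\bv)\ba,\bpsi)_{0,t}|\le C\ell\big(\|\bv\|_{E,t}\|\bpsi\|+\|\bv\|_4\|\bpsi\|_4\big).
\end{equation}
For $\bv\in\bW$, \eqref{lady} gives $\|\bv\|_4\in L^4(0,T)$. Hence $\beta=\ell\|\bv\|_4\in L^{4/3}(0,T)$, and
\[
\beta\|\bpsi\|_4\le C\big(\beta^{4/3}\|\bpsi\|+\beta^{2/3}\|\bpsi\|_{E,t}\big).
\]
Thus $F(\bv)$ satisfies \eqref{Fbound}.

For $\bv\in V_1(t)$, products of $\bv$ with itself and with $\ba$ lie in $W^{1,1}$ by \eqref{lady}. Integration by parts gives
\begin{equation}\label{cubic}
(\bv\otimes\bv,E(\bv))_{0,t}=0,\qquad(\mathbf R(\bv)\ba,\bv)_{0,t}=\big((E(\ba)-\tfrac12\divG\ba\,\bP)\bv,\bv\big)_{0,t}.
\end{equation}
Since $\bw+\ba=\bz+w_N\bn$, we obtain
\begin{equation}\label{diag}
\langle F(\bv),\bv\rangle-\tfrac12(\bQ\bv,\bv)_{0,t}=\langle\blf,\bv\rangle-2\mu(E(\bv+\bz),E(\bv))_{0,t}-(\bS\bv,\bv)_{0,t},
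\end{equation}
where
\[
\bS=E(\bz)+w_N\bH-\tfrac12(g+w_N\kappa)\bP,\qquad\|\bS\|\le C\ell .
\]

\subsubsection*{Faedo--Galerkin approximation}
Choose a sequence $\bxi_1,\bxi_2,\dots$ that is dense in $\cD$ for the separable norm of $H^1(0,T;L^2)\cap L^2(0,T;H^1)$. By Lemmas~\ref{l:trunc} and~\ref{l:transport}, $\{\bxi_j(t)\}$ is dense in $V_0(t)$ for every $t$. These fields may be linearly dependent, so we regularize the mass matrix. We seek $\bv_m=\sum_{j\le m}c_j(t)\bxi_j$ such that, for $j\le m$,
\begin{equation}\label{galerkin}
\frac d{dt}\Big[\frac{c_j}m+(\bv_m,\bxi_j)_{0,t}\Big]=(\bv_m,\partial^*\bxi_j)_{0,t}+\langle F(\bv_m),\bxi_j\rangle ,
\end{equation}
and the bracket equals $(\bu_0,\bxi_j)_{0,0}$ at $t=0$. The mass matrix is absolutely continuous and uniformly positive definite. The right-hand side is a polynomial in $c=(c_j)$ with integrable coefficients. Carath\'eodory's theorem gives a local solution.

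\subsubsection*{A priori bounds}
Multiply \eqref{galerkin} by $c_j$ and sum. By \eqref{AQ} and \eqref{diag},
\[
\frac12\frac d{dt}\Big[\frac{|c|^2}m+\|\bv_m\|_{0,t}^2\Big]+2\mu\|E(\bv_m)\|_{0,t}^2
=\langle\blf,\bv_m\rangle-2\mu(E(\bz),E(\bv_m))_{0,t}-(\bS\bv_m,\bv_m)_{0,t}.
\]
At $t=0$ the bracket equals $(\bu_0,\bv_m)_{0,0}$, so it is at most $\|\bu_0\|_{0,0}^2$. By \eqref{lady}, the last term is bounded by $C\ell\|\bv_m\|\|\bv_m\|_{E,t}$. Since $\ell^2\in L^1(0,T)$, the inequalities of Young and Gronwall yield
\begin{equation}\label{apriori}
\sup_t\Big[\frac{|c|^2}m+\|\bv_m\|^2\Big]+\int_0^T\|\bv_m\|_{E,t}^2\,dt\le C\cF^2,
\end{equation}
where
\[
\cF=\|\bu_0\|+\|\blf_0\|_{L^1(0,T;L^2)}+\|\bG\|_{L^2(0,T;L^2)}+\|E(\bz)\|_{L^2(0,T;L^2)} .
\]
In particular, $\bv_m$ exists on $[0,T]$.

\subsubsection*{Existence of solution}
For fixed $j$, the right-hand sides of \eqref{galerkin} are equi-integrable in time by \eqref{drift} and \eqref{apriori}. Also $c_j/m\to0$ uniformly. So, along a subsequence, $(\bv_m,\bxi_j)_{0,t}$ converges uniformly on $[0,T]$ for every $j$. By density, $\bv_m(t)\rightharpoonup\bv(t)\in V_0(t)$ in $L^2$ for every $t$, and $\bv(0)=\bu_0$.

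The limit is weakly continuous. Indeed, any weak limit point of $\bv(t')$ as $t'\to t$ lies in $V_0(t)$ and has the same products with all $\bxi_j(t)$ as $\bv(t)$.

By \eqref{lady} and \eqref{apriori}, $\bv_m\rightharpoonup\bv$ in $L^2(0,T;W^{1,4/3})$ and $E(\bv_m)\rightharpoonup E(\bv)$ in $L^2(0,T;L^2)$. Thus $\bv\in\bW$. The embedding $W^{1,4/3}\subset L^2$ is compact, so for every $\varepsilon>0$,
\[
\|\bpsi\|\le\varepsilon\|\bpsi\|_{W^{1,4/3}}+C_\varepsilon\|\bpsi\|_{H^{-1}} .
\]
Since $\bv_m(t)\to\bv(t)$ boundedly in $H^{-1}$, it follows that $\bv_m\to\bv$ in $L^2(0,T;L^2)$. Together with the bound in $L^4(0,T;L^4)$, this gives $\bv_m\otimes\bv_m\rightharpoonup\bv\otimes\bv$ in $L^2(0,T;L^2)$.

We may now pass to the limit in the time integral of \eqref{galerkin} and obtain \eqref{W} for every $\bxi_j$. By \eqref{Fbound}, all terms of \eqref{W} are continuous in the norm in which the $\bxi_j$ are dense. Hence $\bz+\bv$ is a weak solution.

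\subsubsection*{Uniqueness of solution}
Let $\bz+\bv_1$ and $\bz+\bv_2$ be any two weak solutions, with forces $\blf_1$ and $\blf_2$, and put $\bpsi=\bv_1-\bv_2$. Lemma~\ref{l:energy} applies to $\bpsi$ with $F=F(\bv_1)-F(\bv_2)$. Polarizing the first identity in \eqref{cubic} gives
\[
\big(\bv_1\otimes\bv_1-\bv_2\otimes\bv_2,E(\bpsi)\big)_{0,t}=2(\bv_2\otimes\bpsi,E(\bpsi))_{0,t}=-(E(\bv_2)\bpsi,\bpsi)_{0,t}.
\]
Consequently,
\[
\tfrac12\tfrac d{dt}\|\bpsi\|_{0,t}^2+2\mu\|E(\bpsi)\|_{0,t}^2=-\big((\bS+E(\bv_2))\bpsi,\bpsi\big)_{0,t}+\langle\blf_1-\blf_2,\bpsi\rangle .
\]
By \eqref{lady}, the first term on the right is at most
\[
\mu\|E(\bpsi)\|_{0,t}^2+C\big(1+\ell^2+\|E(\bv_2)\|^2\big)\|\bpsi\|^2 ,
\]
and the coefficient of $\|\bpsi\|^2$ is integrable in time. Gronwall's lemma gives uniqueness and Lipschitz dependence on the data. Applying Lemma~\ref{l:energy} and \eqref{diag} to the solution itself, we arrive at our main result.

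\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)}, and let $g$ be as in case \textup{(a)} or \textup{(b)}. For all $\bu_0\in V_0(0)$, $\blf_0\in L^1(0,T;L^2)$ and $\bG\in L^2(0,T;L^2)$, the TSNSE \eqref{TSNSE} has a unique weak solution $\bu_T=\bz+\bv$. It satisfies $\|\bz(t)\|_B\le C\ell(t)$, $\bv\in C([0,T];L^2)$,
\begin{equation}\label{est}
\max_t\|\bv\|_{0,t}^2+\int_0^T\|\bv\|_{E,t}^2\,dt\le C\cF^2,
\end{equation}
and, for a.e.\ $t$, the energy balance
\begin{equation}\label{balance}
\tfrac12\tfrac d{dt}\|\bv\|_{0,t}^2+2\mu(E(\bu_T),E(\bv))_{0,t}+(\bS\bv,\bv)_{0,t}=\langle\blf,\bv\rangle .
\end{equation}
In the norm given by \eqref{est}, the map $(\bu_0,\blf_0,\bG)\mapsto\bv$ is Lipschitz on bounded sets.
\end{theorem}

For $C^3$ evolutions Korn's inequality holds, and in case (a) this solution is the one obtained in \cite{ORZ}. In that case $\bS=w_N(\bH-\frac12\kappa\bP)$, and \eqref{balance} is the energy balance derived there for smooth solutions.

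\subsection{Surface pressure}
For $\bxi\in\widehat\cD$ vanishing at $t=0$ and $t=T$, let $\mathcal R(\bxi)$ be the left-hand side of \eqref{weak} minus its right-hand side. Let $L^2_0$ be the space of functions in $L^2$ with zero mean on $M$. Given $q\in L^2_0$, write $q\,dx=d\omega$ with $\|\omega\|\le C\|q\|$. Lemmas~\ref{l:BB} and~\ref{l:transport} provide $\bxi_q\in\widehat\cD$ with
\[
J\divG\bxi_q=q,\qquad \|\bxi_q\|_B\le C\|q\|,\qquad\|\partial_t\bxi_q\|\le C\ell\|q\| .
\]
The functional $\mathcal R$ vanishes on solenoidal fields. So for $\chi\in C_0^\infty(0,T)$ the number $\mathcal R(\chi\bxi_q)$ does not depend on the choice of $\bxi_q$, and it is bilinear in $(\chi,q)$. It is bounded by a constant, depending on the data, times $\|\chi\|_{H^1(0,T)}\|q\|$. Hence there is a unique $L^2_0$-valued distribution $\pi$ on $(0,T)$ such that
\[
\mathcal R(\bxi)=\langle\pi,J\divG\bxi\rangle
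\]
whenever $J\divG\bxi$ is a finite sum of products $\chi(t)q(x)$. This is the momentum equation in \eqref{TSNSE}, with the pressure included.

\section{Examples}\label{s:ex}
In this section $\Gamma_*$ is a smooth surface, diffeomorphic to a sphere, that contains a horizontal flat disc with normal $(0,0,1)$.

\subsection{Translations}
Let a smooth surface be translated with velocity $\bc(t)$. In case (b), every solution satisfies
\[
2\|E(\bu_T)\|_{0,t}^2\ge\|g\|_{0,t}^2=\|(\bc\cdot\bn)\kappa\|_{0,t}^2 .
\]
Summed over the three coordinate unit vectors $\bc$, the right-hand side equals $\int_\Gamma\kappa^2$. By the Gauss--Bonnet theorem this differs from the bending energy by a topological constant. Hence no $L^2$ bound on $E(\bu_T)$ holds if (A3) is replaced by a bound on $\|\bH\|_p$ with $p<2$. For the unit sphere $\|g\|_{0,t}$ is a fixed multiple of $|\bc(t)|$. So the time exponent $2$ in (A2) cannot be lowered either.

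\subsection{Failure of Korn's inequality}
Choose disjoint discs with centers $x_j$ in the flat part of $\Gamma_*$, and put $s_j=2^{-j}$. For sufficiently small $\epsilon_j$ there is a smooth divergence free planar field $Z_j$, supported in the $j$th disc, with
\[
Z_j=(1,0)\ \text{ for }|x-x_j|\le\epsilon_j,\qquad\|Z_j\|_{H^1}\le s_j^2 .
\]
To obtain it, multiply a linear stream function vanishing at $x_j$ by a smooth logarithmic cutoff.

Fix a smooth function $h\ne0$ supported in the unit disc. Replace the flat part of $\Gamma_*$ by the graph of $\sum_js_j\epsilon_jh((x-x_j)/\epsilon_j)$. This stationary surface satisfies (A1)--(A3). Consider the solenoidal fields $\bv_j=J^{-1}dX\,Z_j$. On the $j$th bump the derivatives of the metric are $O(s_j^2/\epsilon_j)$, so $\|\bv_j\|_{E,t}\le Cs_j^2$. On the other hand, $(D_\Gamma\bv_j)^T\bn=-\bH\bv_j$, so $\|D_\Gamma\bv_j\|\ge cs_j$ for large $j$.

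Thus the Korn inequality $\|\bv\|_{H^1}\le C\|\bv\|_{E,t}$ used in \cite{ORZ} fails. By the closed graph theorem, $V_1(t)\not\subset H^1$. If $\bv_*\in V_1(t)\setminus H^1$, then $t\bv_*$ is the weak solution for an admissible force. The larger solution space is therefore unavoidable.

\subsection{Unbounded bending energy}
All data in \eqref{phys} are finite as soon as $\ell$ is bounded and $\bH$ is square integrable in space and time. One might expect Theorem~\ref{thm:main} to hold under these assumptions. It does not.

\begin{theorem}\label{thm:sharp}
There is an area preserving evolution of smooth surfaces that satisfies \textup{(A1)} and \textup{(A2)} with $\ell\in L^\infty(0,T)$ and has the following properties. The bending energy is bounded on $[0,T']$ for every $T'<T$, and it belongs to $L^q(0,T)$ for every $q<\infty$. The solution of the physical problem \eqref{TSNSE}, \eqref{phys} with $\bu_0=0$ and $\bb_T=0$, which exists and is unique on each $[0,T']$, satisfies
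\[
\int_0^T\|E(\bu_T+w_N\bn)\|_{0,t}^2\,dt=\int_0^T\|E(\bu_T)\|_{0,t}^2\,dt=\infty .
\]
In particular, there is no solution of finite dissipation on $[0,T]$.
\end{theorem}
\begin{proof}
\emph{Step 1: rotations.} On a smooth surface $\Gamma$ diffeomorphic to a sphere, let $\psi$ be the solution of $\Delta_\Gamma\psi=-2n_3$ with zero mean. Put $\ba_\Gamma=\bn\times\gradG\psi$. Suppose that $\Gamma$ rotates rigidly about the $x_3$-axis with angular velocity $\sigma(t)$. Then the field $\ba$ in \eqref{lift} has divergence zero and curl $-2\sigma n_3$. So $\ba=\sigma\ba_{\Gamma(t)}$, and since $E(\bw)=0$,
\begin{equation}\label{rot}
E(\bu_T+w_N\bn)=E(\bv)+\sigma E(\ba_{\Gamma(t)}).
\end{equation}
On the flat disc of $\Gamma_*$ the corresponding function $\psi_*$ satisfies $\Delta\psi_*=-2$, so its gradient is nonzero at some point. After a translation and a dilation, this point is the origin and the flat disc contains $\{r\le3\}$. Here $(r,\alpha)$ are polar coordinates in the plane.

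\emph{Step 2: a saddle-shaped cone.} Let $\chi$ be smooth, equal to $1$ on $[0,2]$ and supported in $[0,3)$. For small $\delta>0$ put
\[
\epsilon=\delta^{6/\delta^2},\qquad h_\delta=\chi(r)\big(1-\chi(r/\epsilon)\big)\,r\cos2\alpha .
\]
Let $\Gamma_\delta$ be obtained from $\Gamma_*$ by replacing the flat disc with the graph of $\delta h_\delta$. We have $|\nabla h_\delta|\le C$ and $\|\nabla^2h_\delta\|^2\le C\log(1/\epsilon)$. Hence the bending energy of $\Gamma_\delta$ is at most $C\log(1/\delta)$. We claim that
\begin{equation}\label{cone}
\|E(\ba_{\Gamma_\delta})\|_{L^2(\Gamma_\delta)}^2\ge c\,\delta^{-2}.
\end{equation}

Let $\rho$ be the distance to the origin in $\R^3$. The part of the graph with $4\epsilon\le\rho\le1$ lies on a cone. This cone meets the unit sphere in the curve of latitude $\varphi(\alpha)=\arctan(\delta\cos2\alpha)$, whose length is
\[
\int_0^{2\pi}\big(\cos^2\varphi+\varphi'^2\big)^{1/2}d\alpha=2\pi\big(1+\tfrac34\delta^2+O(\delta^4)\big)=:2\pi/\gamma .
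\]
Thus $1-\gamma\ge\delta^2/2$ for small $\delta$. The metric of the cone is $d\rho^2+\gamma^{-2}\rho^2d\vartheta^2$, where $\vartheta\in\R/2\pi\mathbb Z$ is the normalized arc length of that curve, measured from $\alpha=0$.

The half-turn about the $x_3$-axis preserves the cone and $n_3$, and it acts as $\vartheta\mapsto\vartheta+\pi$. So the first Fourier mode of $n_3$ vanishes, and
\[
\psi_1(\rho):=\int_0^{2\pi}\psi\,e^{-i\vartheta}d\vartheta=c_+\rho^\gamma+c_-\rho^{-\gamma},\qquad 4\epsilon\le\rho\le1 .
\]
As $\delta\to0$, the metric and the normal of $\Gamma_\delta$ converge uniformly to those of $\Gamma_*$. Hence $\psi\to\psi_*$ in $H^1$. The first Fourier mode of $\psi_*$ is $c_*r$ with $c_*\ne0$, because $\psi_*+r^2/2$ is harmonic and $\nabla\psi_*(0)\ne0$. Comparing on $\frac12\le\rho\le1$, we find $c_+\to c_*$.

The norm $|E(\ba_{\Gamma_\delta})|$ equals that of the trace-free Hessian of $\psi$. It is therefore at least the mixed component $\gamma|\partial_\rho(\rho^{-1}\partial_\vartheta\psi)|$. By Bessel's inequality,
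\begin{align*}
\|E(\ba_{\Gamma_\delta})\|_{L^2(\Gamma_\delta)}^2
&\ge c\int_{4\epsilon}^{8\epsilon}\big|(1-\gamma)c_+\rho^{\gamma-2}+(1+\gamma)c_-\rho^{-\gamma-2}\big|^2\rho\,d\rho\\
&\ge c\,(1-\gamma)^2|c_+|^2\epsilon^{2\gamma-2}\ \ge\ c\,\delta^4\epsilon^{-\delta^2}=c\,\delta^{-2}.
\end{align*}
In the second inequality we rescaled $\rho$ and used that the two powers are linearly independent on $(4,8)$, uniformly for $\gamma$ near $1$. This proves \eqref{cone}.

\emph{Step 3: the evolution.} Let $\delta_j=2^{-j}$ for $j\ge j_0$, with $j_0$ large, and let $T=3\sum_j\delta_j$. For each $j$ we use three consecutive time intervals of length $\delta_j$.
\begin{itemize}
\item On the first, the coefficient of $h_{\delta_j}$ grows linearly from $0$ to $\delta_j$.
\item On the second, $I_j=[t_j,t_j+\delta_j]$, the surface rotates with $\sigma(t)=\sin(2\pi N_j(t-t_j)/\delta_j)$, where $N_j$ is an integer. The total rotation is zero.
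\item On the third, the coefficient decreases linearly to $0$.
\end{itemize}
At each time we dilate the surface so that its area equals that of $\Gamma_*$. The dilation factor is $1+O(\delta_j^2)$ and is uniformly Lipschitz in time, so \eqref{cone} persists. Assumptions (A1) and (A2) hold with bounded $\ell$, whatever the $N_j$ are. During stage $j$ the bending energy is at most $Cj$. Since $\sum_j2^{-j}j^q<\infty$, it belongs to every $L^q(0,T)$.

We choose the $N_j$ inductively. On $I_j$ the surface is a rotating copy of one fixed smooth surface, and $\bv(t_j)$ does not depend on $N_j$. The inequalities of Lemmas~\ref{l:korn} and~\ref{l:lift} are invariant under rotations. So \eqref{balance} bounds $\bv$ on $I_j$ in the norm of \eqref{est}, uniformly in $N_j$.

Let $\bxi$ be the orthogonal projection of $-\bP\divG E(\ba_{\Gamma(t)})$ onto $V_0(t)$. It is a fixed smooth field that rotates with the surface, so $\partial^*\bxi=0$, and
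\[
y(t):=(E(\bv),E(\ba_{\Gamma(t)}))_{0,t}=(\bv,\bxi)_{0,t}.
\]
By \eqref{W}, $y$ is bounded in $W^{1,1}(I_j)$ uniformly in $N_j$. Integration by parts shows that $\int_{I_j}\sigma y\,dt\to0$ as $N_j\to\infty$. By \eqref{rot} and \eqref{cone},
\[
\int_{I_j}\|E(\bu_T+w_N\bn)\|_{0,t}^2\,dt\ge c\,\delta_j^{-2}\int_{I_j}\sigma^2\,dt+2\int_{I_j}\sigma y\,dt\ge1
\]
if $j_0$ and $N_j$ are large enough. Summing over $j$ shows that the first integral in the theorem is infinite. So is the second, because $w_N\bH\in L^2(0,T;L^2)$.
\end{proof}

\end{document}
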